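\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\A}{\mathcal A}
\newcommand{\D}{\mathcal D}
\newcommand{\F}{\mathcal F}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\spn}{\operatorname{span}}

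\title{Directionally convex Hessians and the classification problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We characterise the subspaces of $\R^{d\times m}$ on which every rank-one convex integrand has a measure-valued Hessian. The criterion is a uniform inequality for quadratic forms. It is necessary and sufficient for every semialgebraic cone of directions, and more generally for every semialgebraic convex cone of degenerate elliptic operators.
\end{abstract}
\maketitle

\section{Introduction}
The Hessian of a convex function is a measure. If convexity is only required along the directions of a cone $\D$, then only some combinations of second derivatives have a sign, and Ornstein's non-inequality \cite{Ornstein} warns that $\mathrm L^1$ bounds need not pass to the remaining ones. This leads to two questions.
\begin{center}
$(Q_1)$\quad\textit{On which subspaces $L\subset\R^{d\times m}$ do all rank-one convex integrands\\ have measure-valued Hessians?}
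\end{center}
\begin{center}
$(Q_2)$\quad\textit{For which cones $\D\subset\R^N$ do all $\D$-convex integrands\\ have measure-valued Hessians?}
\end{center}
Conti, Faraco, Maggi and M\"uller \cite{CFMM} found a counterexample on $L=\Sym(2)$. Kirchheim and Kristensen \cite[Theorem 1.4]{KK} settled $Q_2$ for cones which meet some hyperplane only at the origin: there the answer is positive exactly when no nonzero quadratic form vanishes on $\D$. Recently Cassese \cite{Cassese} showed that the answer is positive on the whole space $\R^{d\times m}$, although all $2\times2$ minors vanish on its rank-one cone. He also classified the null cones of a single quadratic form, and observed that in general the forms vanishing on $\D$ do not determine the answer. His proof relies on a positive quadratic null Lagrangian adapted to the cone. Pointwise second derivatives are a different matter, since they exist almost everywhere in all these cases by the work of Hirsch \cite{Hirsch}.

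We answer $Q_1$ for every subspace, and $Q_2$ for every semialgebraic cone. If $\D$ does not span, any continuous function of a linear form vanishing on $\D$ is $\D$-convex, so only spanning cones are of interest.

\begin{theorem}\label{thm:D}
Let $\D$ be a closed semialgebraic cone spanning $\R^N$. For a unit vector $\xi$ put $\D_\xi=\{v\in\D:|\xi\cdot v|\le1\}$. Every $\D$-convex integrand has a measure-valued Hessian if and only if there is a constant $C_0$ such that
\[
 |Y|\le C_0\sup_{v\in\D_\xi}|Y[v,v]|
\]
for all unit vectors $\xi$ and all $Y\in\Sym(N)$ for which the set $Y\D_\xi$ is bounded. In that case
\[
 |D^2f|(B_r(x))\le C\,r^{N-1}\Lip(f;B_{2r}(x)).
\]
Otherwise there is a counterexample of class $C^1$.
\end{theorem}

Rank-one cones of subspaces are algebraic, so the theorem applies to all of them.

\begin{corollary}\label{cor:L}
Given a basis of $L$ with rational entries, an algorithm decides $Q_1$. On the space $\mathfrak{sl}(d)$ of trace-free matrices, $d\ge2$, all rank-one convex integrands have measure-valued Hessians if and only if $d\ge3$.
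\end{corollary}

In a nondegenerate situation the criterion takes a simple geometric form, and the cone need not be semialgebraic.

\begin{proposition}\label{prop:top}
Let $\D$ be any closed cone spanning $\R^N$. Suppose that some nonzero quadratic form vanishes on $\D$, and that all such forms are nondegenerate. Then all $\D$-convex integrands have measure-valued Hessians if and only if $\D$ meets every hyperplane outside the origin.
\end{proposition}

For instance, convexity along a single closed curve of rank-one directions in $\R^{2\times2}$ can be enough; see Section \ref{sec:app}.

Theorem \ref{thm:D} is a case of a result on differential inequalities. An \emph{elliptic cone} is a closed convex cone $\A$ of positive semidefinite $N\times N$ matrices which contains a positive definite one. A continuous function is \emph{$\A$-subharmonic} if $a:D^2f\ge0$ in distributions for all $a\in\A$. This is the setting of the convex cone subequations of Harvey and Lawson \cite{HL}. Write $Y\preceq Y'$ if $a:Y\le a:Y'$ for all $a\in\A$, abbreviate $\xi\otimes\xi$ to $\xi^2$, and define the subspace
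\[
 E_\xi=\{\eta\in\R^N:\ \eta^2\preceq t\,\xi^2\text{ for some }t\ge0\}.
\]
We denote by $\Sym(E)$ the symmetric matrices with range in $E$.

\begin{theorem}\label{thm:main}
For a semialgebraic elliptic cone $\A$ the following are equivalent.
\begin{enumerate}
\item Every $\A$-subharmonic function on $\R^N$ has a measure-valued Hessian.
\item There is $C$ such that $|D^2f|(B_1)\le C\sup_{B_2}|f|$ for all $\A$-subharmonic $f$ on $B_2$.
\item There is $C_0$ such that, for all $\xi\in\R^N$,
\begin{equation}\tag{F}\label{F}
 Y\in\Sym(E_\xi),\quad-\xi^2\preceq Y\preceq\xi^2
 \qquad\Longrightarrow\qquad|Y|\le C_0|\xi|^2.
\end{equation}
\end{enumerate}
If \eqref{F} fails, there is a $C^1$ counterexample to (1), whether or not $\A$ is semialgebraic.
\end{theorem}

We do not know a criterion valid for all closed cones. Semialgebraicity is used only in Lemma \ref{lem:loj}.

\subsection{Notation and conventions}
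Cones of directions are invariant under multiplication by real scalars. We use the Frobenius norm $|Y|$ and inner product $Y:Y'$, and $Y\le Y'$ is the usual order of symmetric matrices, which implies $Y\preceq Y'$. We put $n=N(N+1)/2$, $\xi\odot\eta=\frac12(\xi\otimes\eta+\eta\otimes\xi)$ and
\[
 \Gamma=\{Y:Y\succeq0\},\qquad\Lambda=\A^\perp.
\]
The orthogonal projection onto $\spn\A$ is $\pi$. For positive definite $G$ let $|Y|_G=|G^{-1/2}YG^{-1/2}|$; this norm increases when $G$ decreases. The letter $\Pi$ always denotes an orthogonal projection of $\R^N$. Constants $c,C$ may vary between occurrences, and $0<\eps\le\eps_*$, where $\eps_*$ is small depending only on $N$. All choices made below can be taken to be Borel functions of the data.

\section{An overview of the argument}
Positivity makes $\pi D^2f$ a measure, so the issue is the component of $D^2f$ in $\Lambda$. Calder\'on--Zygmund theory misses an $\mathrm L^1$ bound for it by a logarithm, because each doubling of the density of $\Delta f$ may contribute an amount comparable to the total mass. Concentration can only occur near rank-one matrices $\xi^2$. This principle goes back to Alberti \cite{Alberti} and De Philippis--Rindler \cite{DPR}, and was recently extended to concentrating sequences by Gennaioli and Rindler \cite{GR}, using the heat flow. Lemma \ref{lem:stop} is the quantitative form of it that we need.

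At $\xi^2$ the constraint leaves room for rank-one perturbations exactly inside $\Sym(E_\xi)$. Running the Kirchheim--Kristensen argument in that subspace gives the necessity of \eqref{F}. Sufficiency involves three difficulties.

First, the distance to the rank-one matrices is only square summable along successive doublings. We therefore renormalise by an affine map after each burst of concentration, as is done with sections in Monge--Amp\`ere theory \cite{DFS}. No doubling property is available here, so we replace coverings by a martingale of Gaussians with evolving covariance, in the spirit of stochastic localisation \cite{Eldan}. The renormalisations form a decreasing sequence of ellipsoids. Their short axes collapse quickly and their long axes approximately lie in some $E_\xi$.

Second, $E_\xi$ depends discontinuously on $\xi$. The \L ojasiewicz inequality lets us use \eqref{F} for approximate subspaces.

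Third, \eqref{F} directly bounds the contribution of each window of time by the total mass, which cannot be summed. We apply it instead at all the shifted vectors $\xi+\eta/2$. This bounds the contribution of a window by the mass that stops concentrating in it, plus the variance of the direction $\xi$ during it. Both quantities telescope.

\section{The algebraic construction}
\begin{definition}
A positive definite matrix $G$ is a \emph{frame} if $G^{-1}\in\A$ and
\[
 Y\preceq n\,(G^{-1}:Y)\,G\qquad\text{for all }Y\in\Gamma.
\]
\end{definition}
Positive multiples of frames are frames. If $G$ is a frame and $0\le G'\preceq tG$, then $G^{-1}:G'\le Nt$, and so $G'\le NtG$.

\begin{lemma}\label{lem:frame}
For every positive definite $B$ there is a frame $G$ with $B\le G\preceq nNB$.
\end{lemma}
\begin{proof}
The set $\A_B=\{a\in\A:a:B=1\}$ is compact and convex, of dimension at most $n-1$. By Minkowski's theorem on centroids, its centroid $\bar a$ satisfies $n\bar a-a\in\A$ for all $a\in\A_B$. In particular $\bar a$ is positive definite. Put $G=\bar a^{-1}$. Then $\bar a:B=1$ gives $B\le G$. For $a\in\A_B$ we get $1\le a:G\le n\,\bar a:G=nN$, and for $Y\in\Gamma$ we get $a:Y\le n\,\bar a:Y\le n(\bar a:Y)(a:G)$.
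\end{proof}

Linear changes of variables preserve frames, and preserve \eqref{F} up to the value of $C_0$. \emph{From now on we assume that $I$ is a frame.} In particular $|\pi Y|\le C\tr Y$ on $\Gamma$.

\begin{lemma}\label{lem:two}
Assume \eqref{F} and let $e$ be a unit vector.
\begin{enumerate}
\item For every $y\in\R^N$ there is $b\in\spn\A$ with $be=y$ and $|b|\le C|y|$.
\item Let $U=\pi(e^2)/|\pi(e^2)|$ and $F_e(Y)=|\pi Y|-U:Y\ge0$. Then $F_e(\xi^2)\ge c|\xi^\perp|^2$, where $\xi^\perp=\xi-(\xi\cdot e)e$.
\end{enumerate}
The constants do not depend on $e$.
\end{lemma}
\begin{proof}
A nonzero $Y\in\Lambda$ of rank at most two is trace-free, so it has the form $\xi^2-\eta^2$. Then $\eta\in E_\xi$ and large multiples of $Y$ violate \eqref{F}. Hence there is no such $Y$, and by compactness $|Y|\le C|\pi Y|$ for all $Y$ of rank at most two. Now (1) holds because the adjoint of $b\mapsto be$ is $\eta\mapsto\pi(e\odot\eta)$, which is bounded below. For (2) let $|\xi|=1$ and $U'=\pi(\xi^2)/|\pi(\xi^2)|$. Then $F_e(\xi^2)=\frac12|\pi(\xi^2)|\,|U-U'|^2$. Moreover $U-U'=\pi(\alpha e^2-\alpha'\xi^2)$ with $\alpha'\ge1$, so $|U-U'|\ge c|\xi^\perp|$.
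\end{proof}

\begin{lemma}\label{lem:loj}
Let $\A$ be semialgebraic and assume \eqref{F}. There are $K$ and $C_1$ with the following property. If $0<\phi\le\frac12$, $|\zeta|\le2$, $Y=\Pi Y\Pi$, and each of $\phi\Pi$, $Y$, $-Y$ is $\preceq\zeta^2+2\phi^KI$, then $|Y|\le C_1$.
\end{lemma}
\begin{proof}
Let $C_1=4C_0+1$. Consider the compact semialgebraic set of all $(\phi,\zeta,\Pi,Y)$ with $\phi\in[0,1]$, $|\zeta|\le2$, $Y=\Pi Y\Pi$ and $|Y|=C_1$. On it let $g$ be the least $t\ge0$ such that $\phi\Pi$, $Y$ and $-Y$ are $\preceq\zeta^2+tI$. This function is continuous and semialgebraic. If $g=0$ and $\phi>0$, then the range of $\Pi$ lies in $E_\zeta$, which contradicts \eqref{F}. Thus $\phi$ vanishes wherever $g$ does, and the \L ojasiewicz inequality \cite[Corollary 2.6.7]{BCR} gives $\phi^{K'}\le Cg$ for some $K'$. For large $K$ it follows that $g>2\phi^K$ whenever $0<\phi\le\frac12$. A counterexample to the lemma could be scaled down to $|Y|=C_1$, contradicting this.
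\end{proof}

The next lemma is the dual form of \eqref{F}. It matters that it bounds the vector $ae$, and not merely the number $a[e,e]$.

\begin{lemma}\label{lem:dual}
Assume the conclusion of Lemma \ref{lem:loj}. Let $|e|=1$, $0<\phi\le\frac12$ and $t=\phi^K$, and suppose that $\phi\Pi\preceq e^2+tI$. Then there is $a\in\A$ with $|ae|+t\tr a\le C$ such that
\[
 |Y|\le a:Y+Ct^{-1}|Y-\Pi Y\Pi|\qquad\text{for all }Y\in\Gamma.
\]
\end{lemma}
\begin{proof}
Let $E$ be the range of $\Pi$. Let $\mathcal C\subset\Sym(E)$ be the compact, convex, symmetric set of matrices $\Pi(a_+-a_-)\Pi$, where $a_\pm\in\A$ and
\[
 |(a_++a_-)e|+t\tr(a_++a_-)\le1.
\]
If $Y\in\Sym(E)$ lies in the polar of $\mathcal C$, then for all $a_\pm\in\A$
\[
 (a_+-a_-):Y\le\max_{|\eta|\le1}\,(a_++a_-):(e\odot\eta+tI).
\]
By the minimax theorem a single $\eta$ works for all $a_\pm$, that is, $\pm Y\preceq e\odot\eta+tI$. In particular $e\odot\eta+tI\succeq0$. The vector $\zeta=e+\eta/2$ satisfies $\zeta^2\ge e^2+e\odot\eta$, so
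\[
 \pm Y\preceq\zeta^2+tI,\qquad\phi\Pi\preceq e^2+tI\preceq\zeta^2+2tI.
\]
Hence $|Y|\le C_1$. It follows that $\mathcal C$ contains the ball of radius $1/C_1$ in $\Sym(E)$.

Write the elements of an orthonormal basis of $\Sym(E)$ as $Y_i=C_1\Pi(a_+^i-a_-^i)\Pi$, with $a^i_\pm$ as above. For $Y\in\Gamma$,
\[
 |Y_i:Y|\le C_1(a_+^i+a_-^i):Y+C_1t^{-1}|Y-\Pi Y\Pi|.
\]
Sum over $i$ and take $a=C_1\sum_i(a_+^i+a_-^i)$.
\end{proof}

Finally we show that a shrinking sequence of ellipsoids produces the hypothesis of Lemma \ref{lem:dual}.

\begin{lemma}\label{lem:stable}
Let $A\ge6$ be an integer and $h=4N^2A^N$. Let $I\ge G_0\ge\dots\ge G_h>0$ satisfy $G_{k+1}\preceq\xi_k^2+\eps G_k$. Then there are $k<h$, $\theta\in[\eps^{A^N},\eps]$ and $\Pi$ such that
\[
 (I-\Pi)G_k(I-\Pi)\le\theta^AI,
\]
and either $\Pi=0$, or
\[
 \xi_k\ne0,\qquad\theta\Pi\le G_k,\qquad\eps^{2/3}G_k\preceq\xi_k^2+3\theta^{A/2}I.
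\]
The index $k$, together with $\theta$ and $\Pi$, is determined by $G_0,\dots,G_{k+1}$.
\end{lemma}
\begin{proof}
Let $\lambda_1\ge\dots\ge\lambda_N$ denote eigenvalues. Let $r(k)$ be the largest $i$ with $\lambda_i(G_k)\ge\eps^{A^i}$, or $0$ if there is none. It is nonincreasing in $k$. Call $k$ \emph{stable} if, with $r=r(k)$,
\[
 \prod_{i\le r}\lambda_i(G_{k+1})\ge\eps^{1/2}\prod_{i\le r}\lambda_i(G_k);
\]
this is automatic when $r=0$. While $r(k)$ keeps a value $r\ge1$, the product stays in $[\eps^{NA^N},1]$. So at most $2NA^N+1$ consecutive unstable indices share that value, and a stable $k<h$ exists. Take the first one. Put $r=r(k)$, $\theta=\eps^{A^r}$ and $\delta=\theta^{A/2}$, and let $\Pi$ project onto the first $r$ eigenvectors of $G=G_k$. Then $\theta\Pi\le G$ and $(I-\Pi)G(I-\Pi)\le\delta^2I$.

Suppose $r\ge1$ and write $G'=G_{k+1}$. Since $0\le G'\le G\le I$, the operator norm of $G'-\Pi G'\Pi$ is at most $2\delta$. For $i\le r$ stability gives $\lambda_i(G')\ge\eps^{1/2}\theta\ge4\delta$, so $\lambda_i(\Pi G'\Pi)\ge\frac12\lambda_i(G')$. On the range of $\Pi$ we therefore have
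\[
 \Pi G'\Pi\le\Pi G\Pi,\qquad\det(\Pi G'\Pi)\ge2^{-N}\eps^{1/2}\det(\Pi G\Pi).
\]
Together these force $\Pi G'\Pi\ge2^{-N}\eps^{1/2}\Pi G\Pi$. Consequently
\[
 2^{-N}\eps^{1/2}G-3\delta I\le G'\preceq\xi_k^2+\eps G,
\]
which gives the claimed inequality. Taking traces in it shows that $\xi_k\ne0$.
\end{proof}

\section{The martingale construction}
In this section \eqref{F} is not used. \emph{All constants depend only on $N$}, so the lemmas can be applied after any linear change of variables that makes $I$ a frame.

Call $f$ \emph{admissible} if it is $\A$-subharmonic and is the sum of a strictly convex quadratic polynomial and a function in $C_c^\infty(\R^N)$. Fix such an $f$ and let $H=D^2f$. Let $\gamma_r$ be the Gaussian density with covariance $r^2I$ and $P_r$ the Poisson kernel, and let $Z,Z^*$ have densities $\gamma_1,P_1$. For $\Sigma\ge0$ put
\[
 H(x,\Sigma)=\E\,H(x+\Sigma^{1/2}Z),\qquad H^*(x,\Sigma)=\E\,H(x+\Sigma^{1/2}Z^*).
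\]
Both lie in $\Gamma$, and $H(x,\Sigma)\preceq CH^*(x,\Sigma)$. Let $W_t$ be Brownian motion started at $0$, and $r_t=\sqrt{1-t}$. We use two standard facts.

\smallskip\noindent\textbf{(K)} If $|\partial^\beta m(\omega)|\le|\omega|^{1-|\beta|}e^{-|\omega|/4}$ for $|\beta|\le N+2$, then $m=\hat k$ with $|k|\le CP_1$ and $\int k=0$. Indeed, the part of $m$ with $|\omega|\sim2^j$ has kernel at most $C2^{j(N+1)}e^{-c2^j}(1+2^j|x|)^{-N-2}$.

\smallskip\noindent\textbf{(M)} For $\nu\ge0$ and $\lambda>0$,
\[
 \PP\big(P_{r_t}*\nu(W_t)\ge\lambda\text{ for some }t<1\big)\le C\lambda^{-1}P_1*\nu(0).
\]
Indeed, after the first such time $t$ we have $|W_1-W_t|\le r_t$ with probability at least $c$. In that case $\sup_{r\le1}P_r*\nu(W_1)\ge c\lambda$ by Harnack's inequality. On a unit cube centred at $z$, the Hardy--Littlewood theorem bounds the measure of this level set by $C\lambda^{-1}P_1*\nu(z)\le C\lambda^{-1}(1+|z|)^{N+1}P_1*\nu(0)$. Now sum against the Gaussian.

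\begin{lemma}\label{lem:stop}
Let $\sigma=\tr H^*(0,I)$. There are a stopping time $\tau\le1$ and random variables $w\ge0$ and $\xi$, with $|\xi|\le1$, which are determined at time $\tau$ and vanish on $\{\tau=1\}$, such that $X=W_\tau$ and $\Sigma=(1-\tau)I$ satisfy:
\begin{enumerate}[label=(\alph*)]
\item $\PP(\tau<1)\le C2^{-1/\eps}$ and $\E w\le C\sigma$;
\item on $\{\tau<1\}$, $\ \tr H^*(X,\Sigma)\le w$ and $\pm(H(X,\Sigma)-w\xi^2)\preceq\eps wI$;
\item $\E|H(X,\Sigma)-H(0,I)|\le\eps^{-C}\sigma$.
\end{enumerate}
\end{lemma}
\begin{proof}
Normalise $\sigma=1$. Choose a basis $(a_i)$ of $\spn\A$ of maximal volume among the elements of $\A$ of trace one. Every such element is then $\sum c_ia_i$ with $|c_i|\le1$. Put $\mu=\tr H$, $\vec\mu=(a_i:H)_i$ and
\[
 s(x,r)=P_r*\mu(x),\qquad\vec s(x,r)=P_r*\vec\mu(x),\qquad p=\vec s/s.
\]
Since $I$ is a frame, $|\vec\mu|\le C\mu$. With gradients taken in $(x,r)$, we get $|p|+r|\nabla p|\le C$ and $r|\nabla s|\le Cs$. For $M\ge1$ let $\tau_M$ be the first $t<1$ with $s(W_t,r_t)=M$, or $1$ if there is none. By (M),
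\begin{equation}\label{eq:weak}
 \PP(\tau_M<1)\le C/M.
\end{equation}

\emph{Step 1: the variance of $p$.} For functions of $(x,r)$ write
\[
 \langle u\rangle=\int_0^2\!\!\int_{\R^N}u\,P_1(x)\,dx\,\frac{dr}r,\qquad
 \delta u(x,r)=P_{r/2}*u(\cdot,r/2)(x)-u(x,r).
\]
If $0\le u\le\alpha s$ and $\delta u$ does not change sign, then
\begin{equation}\label{eq:tel}
 \langle|\delta u|\rangle\le C\alpha.
\end{equation}
To see this, let $J(r)=\int u(\cdot,r)P_{4-r}\in[0,C\alpha]$. Then $\int\delta u(\cdot,r)P_{4-r}=J(r/2)-J(r)$, whose integral against $dr/r$ telescopes, and $P_{4-r}$ is comparable to $P_1$.

In particular $\langle V\rangle\le C$ for
\[
 V(x,r)=\delta(s|p|^2)(x,r)=P_{r/2}*\big(s\,|p-p(x,r)|^2\big)(\cdot,r/2)(x).
\]
By Cauchy--Schwarz, any kernel with $|k|\le\alpha P_{r/2}$ satisfies
\begin{equation}\label{eq:CS}
 \big|k*\big(\vec s-p(x,r)s\big)(\cdot,r/2)(x)\big|^2\le\alpha^2\,s(x,r)V(x,r).
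\end{equation}
Let $D=\gamma_r*\vec\mu-p\,\gamma_r*\mu$, and let $\mathcal R$ be the set of vectors $(a_i[\omega,\omega])_i$ with $|\omega|=1$. We claim that
\begin{equation}\label{eq:three}
 r^2s|\nabla p|^2+\frac{|D|^2}s\le CV,\qquad\text{and}\qquad
 \frac{r^2|\nabla s|^2}s\le\eps^{-C}V\ \text{ where }\dist(p,\mathcal R)\ge\eps.
\end{equation}
By scaling we may check this at $r=1$, with $p$ frozen at the point considered. For $s\nabla p=\nabla\vec s-p\nabla s$, use \eqref{eq:CS} with the derivatives of the Poisson kernel. For $D$, use the kernel with symbol $e^{-|\omega|^2/2+|\omega|/2}$, which differs from $\gamma_1$ by a kernel as in (K). For the last estimate put $b_i(\omega)=a_i[\omega,\omega]/|\omega|^2-p_i$, so that $|b|\ge\eps$. Away from $\omega=0$ we have $\hat\mu_i-p_i\hat\mu=b_i\hat\mu$. Hence $\nabla s$ is obtained from $(\vec s-ps)(\cdot,\frac12)$ by the multiplier
\[
 (\mathrm i\omega,-|\omega|)\,e^{-|\omega|/2}\,b/|b|^2,
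\]
which satisfies (K) up to a factor $\eps^{-C}$. The constant part of $H$ is annihilated on both sides. So \eqref{eq:CS} applies again.

\emph{Step 2: bad points.} Call $(x,r)$, with $r\le1$, \emph{bad} if $|D|>\eps s$ or $\dist(p,\mathcal R)>3\eps$ there. Let $I_j=(2^{j-1},2^{j+1})$ and
\[
 \nu_j(y)=\mu(y)\one_{\{\mu(y)\in I_j\}}+\int_0^2\big(V+s\one_{\{t>1\}}\big)\one_{\{s\in I_j\}}(y,t)\,\frac{dt}t.
\]
Then $\sum_jP_1*\nu_j(0)\le C$. We claim that
\begin{equation}\label{eq:bad}
 P_r*\nu_j(x)\ge\eps^C2^j\qquad\text{if $(x,r)$ is bad and }s(x,r)=2^j.
\end{equation}
Let $B\subset\R^{N+1}$ be the ball of radius $c\eps r$ about $(x,r)$. If $|D|>\eps s$ at the centre, then $r|\nabla D|\le Cs$ and \eqref{eq:three} give $V\ge c\eps^22^j$ and $s\in I_j$ on $B$. This yields \eqref{eq:bad}.

In the other case set $\Phi(y,t)=s\,\beta(2^{-j}s)\chi(p)\zeta(t)$ with the following smooth cutoffs. The function $\beta$ is supported in $(\frac12,2)$ and equals $1$ near $1$. The function $\zeta$ equals $1$ on $[0,\frac32]$ and vanishes for $t\ge2$. The function $\chi$ vanishes within distance $\eps$ of $\mathcal R$, equals $1$ beyond distance $2\eps$, and has $|\nabla^k\chi|\le C\eps^{-k}$. Then $\Phi\ge2^{j-1}$ on $B$. Since $\Delta s=0$ and $\Delta p=-2\nabla s\cdot\nabla p/s$ in the half-space, the chain rule and \eqref{eq:three} give
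\[
 t^2|\Delta\Phi|\le\eps^{-C}\big(V+s\one_{\{t>1\}}\big)\one_{\{s\in I_j\}}.
\]
The Green function of the half-space satisfies $\mathcal G(z,z')\le Cz_{N+1}z'_{N+1}|z-z'|^{-N-1}$ and has a locally integrable singularity. So its average over $z$ in the ball of radius $r/2$ about $(x,r)$, at $z'=(y,t)$, is at most $CtP_r(x-y)$. Averaging the Green representation of the bounded function $\Phi$ over that ball gives
\[
 c\eps^{N+1}2^j\le C\,P_r*\Big(\Phi(\cdot,0)+\int_0^2t|\Delta\Phi|\,dt\Big)(x)\le\eps^{-C}P_r*\nu_j(x).
\]
This proves \eqref{eq:bad}.

\emph{Step 3: choice of the level.} Let $\mathcal E_j$ be the event that $\tau_{2^j}<1$ and that $(W_t,r_t)$ is bad at this time. By \eqref{eq:bad} and (M), $\sum_j2^j\PP(\mathcal E_j)\le\eps^{-C}$. Hence there is $j$ with $1/\eps\le j\le\eps^{-C}$ and $\PP(\mathcal E_j)\le\eps2^{-j}$. Put $M=2^j$ and $\tau=\tau_M$.

If the stopping point $(x,r)$ is not bad, choose a unit $\omega$ with $|p-(a_i[\omega,\omega])_i|\le3\eps$ and let $\eta=(\gamma_r*\mu(x))^{1/2}\omega$. Then $|\eta|^2\le CM$ and $|a_i:(H(x,r^2I)-\eta^2)|\le C\eps M$ for all $i$. We set $w=C'M$, with $C'$ large, and $\xi=\eta/\sqrt w$. If the point is bad we still have $0\preceq H(x,r^2I)\preceq CMI$, and we set $w=C'M/\eps$ and $\xi=0$. In both cases (b) holds, and (a) follows from \eqref{eq:weak} and the choice of $j$.

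\emph{Step 4: the full Hessian.} The process $H_t=H(W_t,r_t^2I)$ is a bounded martingale. We claim that for every $M'\ge1$
\begin{equation}\label{eq:L2}
 \E|H_{\tau_{M'}}-H_0|^2\le CM'.
\end{equation}
Apply (K) to the symbol $\mathrm i\omega\otimes\omega\otimes\omega\,|\omega|^{-2}e^{-|\omega|^2/2+|\omega|/2}$. This gives
\[
 r|\nabla_xH(x,r^2I)|\le C\,P_{r/2}*|s(\cdot,r/2)-s(x,r)|(x)=2C\,P_{r/2}*\big(s(x,r)-s(\cdot,r/2)\big)^+(x).
\]
Let $\psi(s)=M'^2-((M'-s)^+)^2$, which is concave and lies between $0$ and $2M's$. Where $s(x,r)\le M'$, the square of the right-hand side is at most $-C\delta(\psi(s))$. In the It\^o isometry for \eqref{eq:L2}, the times with $r_t\le\frac12$ therefore contribute at most $C\langle|\delta\psi(s)|\rangle\le CM'$, by \eqref{eq:tel}. The other times contribute at most $C$, because $|\nabla_xH|\le Cs\le C(1+|x|)^{N+1}$ there. This proves \eqref{eq:L2}.

By \eqref{eq:weak}, \eqref{eq:L2} and Cauchy--Schwarz, $\E|H_{\tau_{2^i}}-H_{\tau_{2^{i-1}}}|\le C$ for every $i\ge1$. Summing over $i\le j$ proves (c).
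\end{proof}

The second lemma changes the shape of the Gaussian.

\begin{lemma}\label{lem:change}
Let $\eps^2I\le G'\le I$. There is $\rho>0$ such that $\Sigma'=\rho G'^{-1}\le I$ and $X'=(I-\Sigma')^{1/2}Z$ satisfy
\[
 \E H^*(X',\Sigma')\preceq H(0,I)+\eps H^*(0,I),\qquad
 \E|H(X',\Sigma')-H(0,I)|\le\eps^{-C}\tr H^*(0,I).
\]
\end{lemma}
\begin{proof}
Let $\lambda(\omega)=\Sigma'[\omega,\omega]^{1/2}$, so that $|\partial^\beta\lambda|\le\sqrt\rho\,\eps^{-C}|\omega|^{1-|\beta|}$. With $Z^*$ independent of $X'$, the vector $X'+\Sigma'^{1/2}Z^*$ has characteristic function $e^{-|\omega|^2/2}e^{\lambda^2/2-\lambda}$. Take for $\rho$ a large power of $\eps$. By (K), the density of this vector is at most $\gamma_1+\eps P_1$, which is the first claim. Using (K) at scale $\sqrt\rho$ we also get
\[
 |\nabla_xH(x,\Sigma')|\le\eps^{-C}P_{\sqrt\rho}*\tr H(x)\le\eps^{-C}(1+|x|)^{N+1}\tr H^*(0,I).
\]
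Since $\E H(X',\Sigma')=H(0,I)$, the second claim follows.
\end{proof}

We now alternate the two lemmas.

\begin{proposition}\label{prop:process}
Let $\eps_*=\eps_0\ge\eps_1\ge\dots>0$. There are a filtration $(\F_k)$, a finite stopping time $T$, and a bounded $\Gamma$-valued martingale $(H_k)$, constant for $k\ge T$, such that $H_0=H(0,I)$ and $H_T$ has the law of $H(Z)$. There are also adapted $w_k\ge0$ and $\xi_k$, vanishing for $k\ge T$, and frames $I=G_0\ge G_1\ge\cdots$, with $G_{k+1}$ measurable for $\F_k$, such that:
\begin{enumerate}[label=(P\arabic*)]
\item $\xi_k^2\le G_k$ and $G_{k+1}\preceq\xi_k^2+\eps_kG_k$;
\item $R_k:=H_k\one_{\{T>k\}}-w_k\xi_k^2$ satisfies $\pm R_k\preceq\eps_kw_kG_k$;
\item $\E w_k\le C^{k+1}\tr H^*(0,I)$ and $\E|H_{k+1}-H_k|_{G_k}\le\eps_{k+1}^{-C_2}\,\E w_k$, with $C_2=C_2(N)$;
\item $\PP(T>k+1\mid\F_k)\le C2^{-1/\eps_k}$.
\end{enumerate}
\end{proposition}
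\begin{proof}
We construct points $X_k$ and nonnegative multiples $\Sigma_k$ of $G_k^{-1}$. We put $H_k=H(X_k,\Sigma_k)$ and let $T$ be the first $k$ with $\Sigma_k=0$. For $k<T$ we maintain, besides (P1) and (P2), the bound
\begin{equation}\label{eq:control}
 G_k^{-1}:H^*(X_k,\Sigma_k)\le w_k.
\end{equation}
Start from $X_0=\xi_0=0$, $\Sigma_0=I$ and $w_0=C\eps_*^{-1}\tr H^*(0,I)$.

Given step $k$, let $B=\xi_k^2+\eps_kG_k\le2G_k$. The frame provided for $B$ by Lemma \ref{lem:frame} is $\preceq2nNG_k$, hence $\le2nN^2G_k$. Divide it by $2nN^2$ and call the result $G_{k+1}$. Then
\[
 \eps_k^2G_k\le cB\le G_{k+1}\le G_k,\qquad G_{k+1}\preceq B.
\]
If $k\ge T$, nothing else changes. If $k<T$, pass to coordinates in which $X_k=0$ and $\Sigma_k=G_k=I$. In these coordinates a Hessian $Y$ becomes $G_k^{-1/2}YG_k^{-1/2}$. Apply Lemma \ref{lem:change} with $G'=G_{k+1}$ and $\eps=\eps_k$ to obtain $(X',\Sigma')$, and put $\sigma'=G_{k+1}^{-1}:H^*(X',\Sigma')$. We have $H_k\preceq w_kB$ by (P2), and $H^*(X_k,\Sigma_k)\preceq nw_kG_k$ by \eqref{eq:control}. Therefore
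\[
 \E(\sigma'\mid\F_k)\le(1+n)\,w_k\,G_{k+1}^{-1}:B\le Cw_k.
\]
Next pass to coordinates in which $X'=0$ and $\Sigma'=G_{k+1}=I$. Apply Lemma \ref{lem:stop} with $\eps=\eps_{k+1}$ and a fresh Brownian motion. Its output, transformed back, is $(X_{k+1},\Sigma_{k+1},w_{k+1},\xi_{k+1})$.

Properties (P1)--(P4) and \eqref{eq:control} follow from the two lemmas, and (P4) shows that $T$ is finite. Each operation writes a Gaussian law as a mixture of Gaussian laws. Hence $(H_k)$ is a martingale and $X_T$ has the law of $Z$.
\end{proof}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:D}}
In Theorem \ref{thm:main}, (2) implies (1) by translation. We prove the two remaining implications.

\begin{proof}[Proof that \eqref{F} implies (2)]
Let $|f|\le1$ on $B_2$. The function $\max(f,2|x|^2-4)$ is $\A$-subharmonic and equals $f$ on $B_1$. Near $\partial B_2$ it equals $2|x|^2-4$, and we extend it by this formula. After mollifying, we may assume that $f$ is admissible, with $|H(0,I)|+\tr H^*(0,I)\le C$. It suffices to prove $\E|H(Z)|\le C$.

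Let $K$ be as in Lemma \ref{lem:loj}. Fix an integer $A\ge6$ with $A/2-2K\ge4C_2+1$, and let $h$ be as in Lemma \ref{lem:stable}. Apply Proposition \ref{prop:process} with
\[
 \eps_k=\eps_*^{2^j}\qquad\text{for }jh\le k<(j+1)h.
\]
We must bound $\E|H_T|$. By (P3), the event $\{T\le h\}$ contributes at most $\E|H_h|\le C$. Fix $j\ge0$ and put
\[
 \eps=\eps_*^{2^j},\qquad l=(j+2)h,\qquad\Omega_j=\{(j+1)h<T\le l\}.
\]
On $\Omega_j$ we have $H_T=H_l$. We write $e_j$ for any quantity bounded by $C^{j+1}\eps^{1/3}$; such bounds are summable in $j$. By (P3),
\begin{equation}\label{eq:crude}
 \sum_{k\le l}\E w_k\le C^{j+1},\qquad\sum_{k<l}\E|H_{k+1}-H_k|_{G_k}\le C^{j+1}\eps^{-4C_2}.
\end{equation}

Lemma \ref{lem:stable}, applied to $G_{jh},\dots,G_{(j+1)h}$, gives a stopping time $\kappa\in[jh,(j+1)h)$ and $\F_\kappa$-measurable $\theta$ and $\Pi$. On the event $\Omega'=\{\Pi\ne0\}$ we have $\xi_\kappa\ne0$, so $T>\kappa$. There the unit vector $e=\xi_\kappa/|\xi_\kappa|$ satisfies
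\[
 \theta^2\Pi\le\eps^{2/3}G_\kappa\preceq e^2+\theta^{2K}I.
\]
Let $a$ be given by Lemma \ref{lem:dual} with $\phi=\theta^2$. By Lemma \ref{lem:two}, choose $b\in\spn\A$ with $be=ae$ and $|b|\le C$. Outside $\Omega'$ put $a=b=0$. In both cases
\begin{equation}\label{eq:split}
 a:G_\kappa\le C\eps^{-2/3},\qquad|H_l|\le a:H_l+C\theta^{-2K}|H_l-\Pi H_l\Pi|.
\end{equation}

\emph{The part outside the range of $\Pi$.} Every $Y$ satisfies $|Y-\Pi Y\Pi|\le2\theta^{A/2}|Y|_{G_\kappa}$. On $\Omega_j$ we have $T>\kappa+1$. Hence
\begin{align*}
 \E\,\theta^{-2K}|H_l-\Pi H_l\Pi|\one_{\Omega_j}
 &\le\E\,\theta^{-2K}|H_\kappa|\one_{\{T>\kappa+1\}}+2\,\E\,\theta^{A/2-2K}|H_l-H_\kappa|_{G_\kappa}\\
 &\le C\eps^{-2KA^N}2^{-1/\eps}\,\E|H_\kappa|+2\eps^{4C_2+1}\,\E|H_l-H_\kappa|_{G_\kappa}\le e_j.
\end{align*}
Here we used (P4), \eqref{eq:crude} and the monotonicity of $(G_k)$.

\emph{The linear part.} Let $S=\{\kappa<T\le l\}\supset\Omega_j$. Since $a:H_l\ge0$ and $b:H_l\le C\tr H_l$,
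\[
 \E\,a:H_l\one_{\Omega_j}\le C\,\E\tr H_T\one_{\{jh<T\le l\}}+\E\,(a-b):H_l\one_S.
\]
By optional stopping, the last term equals
\[
 \E\,(a-b):\big(H_\kappa\one_{\{T>\kappa\}}-H_l\one_{\{T>l\}}\big).
\]
For $k=\kappa$ and $k=l$, (P2) and \eqref{eq:split} give
\[
 |a:R_k|\le C\eps^{1/3}w_k,\qquad|\pi R_k|\le C\eps w_k.
\]
So, up to an error $e_j$, we may replace the two matrices by $w_\kappa\xi_\kappa^2$ and $w_l\xi_l^2$. Since $(a-b)e=0$ and $a\ge0$,
\[
 (a-b)[\xi_\kappa,\xi_\kappa]=0,\qquad(a-b)[\xi_l,\xi_l]=(a-b)[\xi_l^\perp,\xi_l^\perp]\ge-C|\xi_l^\perp|^2.
\]
Thus $\E\,(a-b):H_l\one_S\le C\,\E\,w_l|\xi_l^\perp|^2\one_{\Omega'}+e_j$.

On $\Omega'$, Lemma \ref{lem:two} gives
\[
 c\,w_l|\xi_l^\perp|^2\le F_e(H_l)+2|\pi R_l|,\qquad F_e(H_\kappa)\le2|\pi R_\kappa|.
\]
The linear part of $F_e$ is $\F_\kappa$-measurable, and $|\pi H_k|$ is a submartingale. Hence
\[
 c\,\E\,w_l|\xi_l^\perp|^2\one_{\Omega'}\le\E\big(|\pi H_l|-|\pi H_\kappa|\big)\one_{\Omega'}+e_j\le\E|\pi H_l|-\E|\pi H_{jh}|+e_j.
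\]

Altogether we have shown that
\[
 \E|H_T|\one_{\Omega_j}\le C\,\E\tr H_T\one_{\{jh<T\le(j+2)h\}}+C\big(\E|\pi H_{(j+2)h}|-\E|\pi H_{jh}|\big)+e_j.
\]
Sum over $j$. Since $\E\tr H_T=\tr H_0$ and $\E|\pi H_k|\le C\tr H_0$, we obtain $\E|H_T|\le C$.
\end{proof}

For the converse we use \cite[Theorem 1.1]{KK}, which reads as follows. Let $g$ be positively $1$-homogeneous on an open convex cone $\mathcal C$, and convex along a spanning cone of directions. If $x_0\in\mathcal C$ is one of these directions, then there is a linear function $\ell\le g$ on $\mathcal C$ with $\ell(x_0)=g(x_0)$.

\begin{proof}[Proof that (1) implies \eqref{F}]
We assume (1) only for $C^1$ functions. Let $Q$ be the open unit cube. For $Y\in\operatorname{int}\Gamma$ define
\[
 \mathcal B(Y)=\sup\Big\{\int_Q|Y+D^2\varphi|:\ \varphi\in C_c^\infty(Q),\ Y+D^2\varphi\in\operatorname{int}\Gamma\text{ everywhere}\Big\}.
\]
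We claim that $\mathcal B(I)<\infty$. Otherwise there are competitors $\varphi_j$ with $\|D^2\varphi_j\|_{\mathrm L^1}\to\infty$. Filling $Q$ with small rescaled copies, we may assume $\|\varphi_j\|_{C^1}\le1$. For $c\in\ell^1$, the function $\sum c_j\varphi_j$ is the difference of the two $\A$-subharmonic $C^1$ functions $\sum c_j^\pm(\frac12|x|^2+\varphi_j)$. Its Hessian is therefore a finite measure on $\overline Q$. By the closed graph theorem this measure depends boundedly on $c$, which is a contradiction.

The function $\mathcal B$ is positively $1$-homogeneous, and $\mathcal B(Y+Y')\ge\mathcal B(Y)-|Y'|$ for $Y'\in\Gamma$. Taking $Y'=|Y|I-Y$ gives $|Y|\le\mathcal B(Y)\le C|Y|$.

It is also concave along rank-one lines. Indeed, let $Y=tY_1+(1-t)Y_2$ with $Y_1-Y_2=\eta^2$. Take $\varphi=k^{-2}\chi(x)u(k\eta\cdot x)$, with $\chi$ a cutoff, $u$ a suitable smooth periodic function, and $k$ large. Then $Y+D^2\varphi$ stays arbitrarily close to the segment $[Y_1,Y_2]$, and equals $Y_1$ and $Y_2$ on open sets of measure almost $t$ and $1-t$. Now fill these sets with rescaled competitors for $Y_1$ and $Y_2$.

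Since $\mathcal B(Y+\delta I)+\delta|I|$ is nondecreasing in $\delta$, the limit $\bar{\mathcal B}(Y)=\lim_{\delta\downarrow0}\mathcal B(Y+\delta I)$ exists for $Y\in\Gamma$. It inherits the homogeneity, the bounds and the rank-one concavity.

Fix $\xi\ne0$. The projection onto $E_\xi$ is $\preceq t\xi^2$ for some $t$, so $\xi^2$ is interior to $\Gamma\cap\Sym(E_\xi)$ relative to $\Sym(E_\xi)$. Apply the quoted theorem to $-\bar{\mathcal B}$ on this relative interior. We get a linear $\ell$ with $\ell(\xi^2)\le C|\xi|^2$ and $|Y|\le\ell(Y)$ on $\Gamma\cap\Sym(E_\xi)$, where $C$ does not depend on $\xi$. For $Y$ as in \eqref{F},
\[
 2|Y|\le|\xi^2+Y|+|\xi^2-Y|\le2\ell(\xi^2)\le2C|\xi|^2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:D}]
Let $\A$ be the convex hull of $\{v^2:v\in\D\}$. It is an elliptic cone, and it is semialgebraic by the theorems of Carath\'eodory and Tarski--Seidenberg. Since $\D$-convex functions are locally Lipschitz \cite[Lemma 2.3]{KK}, they are exactly the $\A$-subharmonic ones. A vector $\eta$ lies in $E_\xi$ if and only if $\eta\cdot v$ is bounded on $\D_\xi$. So $Y\in\Sym(E_\xi)$ if and only if $Y\D_\xi$ is bounded. Also $\pm Y\preceq\xi^2$ means that $|Y[v,v]|\le1$ on $\D_\xi$. The stated condition is therefore \eqref{F}, and the estimate follows from (2) by scaling.
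\end{proof}

\section{Some applications}\label{sec:app}
\subsection{Subspaces and hyperplane sections}
Two cases of \eqref{F} are immediate. It fails if $\Lambda\cap\Sym(E_\xi)\ne\{0\}$ for some $\xi$. This covers the counterexamples of \cite{CFMM,KK}, since $E_\xi=\R^N$ when $\D\cap\xi^\perp=\{0\}$. It holds if $E_\xi=\R\xi$ for all $\xi$. As $E_\xi$ is orthogonal to $\D\cap\xi^\perp$, we obtain the following.

\begin{corollary}\label{cor:span}
Let $\D$ be a closed semialgebraic spanning cone. If every hyperplane is spanned by its intersection with $\D$, then all $\D$-convex integrands have measure-valued Hessians.
\end{corollary}

This gives new proofs of two results of \cite{Cassese}. On $\R^{d\times m}$, a matrix $\eta$ orthogonal to all rank-one matrices in $\xi^\perp$ satisfies $\eta x\in\R\,\xi x$ for every $x$, so it is a multiple of $\xi$. A quadratic form with both indices at least two is indefinite on every hyperplane, so its null vectors span that hyperplane.

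\begin{proof}[Proof of Corollary \ref{cor:L}]
The spanning condition and the condition of Theorem \ref{thm:D} are first-order sentences over the reals, so Tarski's algorithm decides them. Multiplication by a right-angle rotation identifies $\mathfrak{sl}(2)$ with $\Sym(2)$ and preserves rank, so the answer is negative for $d=2$.

Let $d\ge3$. Linear forms on $\mathfrak{sl}(d)$ are matrices modulo $\R I$. If $\xi\notin\R I$ and $\eta$ vanishes on the rank-one elements of $\xi^\perp$, then $\eta x\in\spn(x,\xi x)$ for all $x\in\R^d$. Thus $x\wedge\eta x=\varrho(x)\,x\wedge\xi x$ for a rational function $\varrho$, homogeneous of degree zero. If $\varrho$ is constant, then $\eta-\varrho\xi\in\R I$.

Otherwise the reduced denominator of $\varrho$ divides all components of $x\wedge\xi x$. The complex eigenvectors of $\xi$ then contain a hypersurface, so $\xi$ has an eigenspace of codimension one, which is real because $d\ge3$. Modulo $I$ we may write $\xi=y\otimes z$. Every $x\perp z$ is then an eigenvector of $\eta$, so $\eta=y'\otimes z$ modulo $I$. Finally $y'\in\spn(x,y)$ for all $x\notin z^\perp$, which forces $y'\in\R y$. In both cases $\eta$ is a multiple of $\xi$ modulo $I$, and Corollary \ref{cor:span} applies.
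\end{proof}

The same test applies beyond directional convexity. Let $\A$ be generated by the projections onto the Lagrangian planes of $\mathbb C^d$, as in \cite{HL2}. The Lagrangian planes containing $\mathrm i\xi$ lie in $\xi^\perp$ and span it, so $E_\xi=\R\xi$. Hence continuous Lagrangian plurisubharmonic functions have measure-valued Hessians, although $\Lambda\ne\{0\}$ for $d\ge2$.

\subsection{Cones on a nondegenerate quadric}
\begin{proof}[Proof of Proposition \ref{prop:top}]
If $\D\cap\xi^\perp=\{0\}$, then $E_\xi=\R^N$ and \eqref{F} fails. Suppose now that $\D$ meets every hyperplane. Since $\Lambda$ contains no nonzero singular matrix, compactness gives $|Y|\le C|\pi Y|$ for singular $Y$. As $E_\xi\ne\R^N$ for all $\xi$, this implies \eqref{F}.

It remains to check the conclusion of Lemma \ref{lem:loj}, which we do with $K=3$. The case $\Pi=I$ cannot occur, because a unit vector in $\D\cap\zeta^\perp$ would give $\phi\le2\phi^3$. If $\Pi\ne I$, then $Y$ is singular and $|Y|\le C|\pi Y|\le C$. The rest of the proof of Theorem \ref{thm:main} is unchanged.
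\end{proof}

As an example, write $\R^{2\times2}=\mathbb C^2$ in conformal coordinates $(z,w)$, so that the rank-one cone is $\{|z|=|w|\}$. For an integer $k\ge2$ let
\[
 \D^k=\{(se^{\mathrm it},se^{\mathrm ikt}):s,t\in\R\}.
\]
\emph{All $\D^k$-convex integrands have measure-valued Hessians if and only if $k\ne3$.} Every linear form has mean zero along the curve, so $\D^k$ meets every hyperplane. For $k\ne3$ the frequencies $2$, $2k$, $k+1$, $k-1$ of $z^2$, $w^2$, $zw$, $\bar zw$ are distinct. Then $\Lambda=\R\det$, and Proposition \ref{prop:top} applies. For $k=3$ there are independent linear forms $\xi,\eta_1,\eta_2$ which restrict to $\cos t$, $\cos t\cos2t$ and $\cos t\sin2t$. Then $\xi^2-\eta_1^2-\eta_2^2$ is a nonzero element of $\Lambda\cap\Sym(E_\xi)$.

\subsection{The role of uniformity}
Condition \eqref{F} cannot be weakened to the requirement that $\Lambda\cap\Sym(E_\xi)=\{0\}$ for each $\xi$. On $\R^7$, with coordinates $v=(z,t,w,y,y')$ and $y,y'\in\R^2$, let $q=tw-y\cdot y'$ and
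\[
 \D=\{w=0,\ y=y'=0\}\ \cup\ \{t=w=0,\ y'=0,\ |y|=|z|\}\ \cup\ \{q=0,\ |t|\ge|v|/2\}.
\]
The third piece contains an open subset of the irreducible quadric $\{q=0\}$, so $\Lambda=\R q$. If $q\in\Sym(E_\xi)$, then $\D\cap\xi^\perp$ lies in $\ker q$, which is the $z$-axis. The first piece then forces $\xi^\perp$ to contain this axis. But then $\xi^\perp$ meets the second piece away from the axis, a contradiction. So the weaker requirement holds.

For small $\delta>0$, let $\xi_\delta=t-\delta z$ and $Y_\delta=\xi_\delta w-y\cdot y'=q-\delta zw$. The coordinates $w,y,y'$ are dominated by $|\xi_\delta|$ on $\D$, so $Y_\delta\in\Sym(E_{\xi_\delta})$. Moreover $|Y_\delta[v,v]|\le16\delta\,\xi_\delta(v)^2$ on $\D$, while $Y_\delta\to q$. Thus \eqref{F} fails, and some $\D$-convex $C^1$ function has a Hessian which is not a measure.

\end{document}
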